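\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\title{Consistency of spectral clustering with two neighbors per point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spectral clustering, graph Laplacian, incremental nearest neighbor graph, Gamma-convergence, stochastic homogenization}

\begin{document}

\begin{abstract}
We prove that spectral clustering is consistent on an unweighted graph which has fewer than $2n$ edges and no bandwidth parameter. The $n$ sample points are inserted one at a time, and each is joined to its $k$ nearest predecessors. For every fixed $k\ge2$ and every dimension $d\geq 2$, the eigenvalues, the eigenvectors and the spectral clusters converge almost surely to those of a weighted Laplace--Beltrami operator. No vertex is discarded and no percolation hypothesis is made. The data may lie on a compact Lipschitz manifold with boundary and have a merely measurable density, bounded above and below. For $d\ge3$ the limit carries a homogenized constant. For $d=2$ the effective conductivity grows like $\frac{k(k+1)}{4\pi}\log n$. The convergence fails for $k=1$ in every dimension.
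\end{abstract}

\maketitle

\section{Introduction}

Spectral clustering turns a data set into a graph, embeds the vertices using the first eigenvectors of a graph Laplacian, and partitions the embedded points. When the data are sampled from a distribution, one wants the clusters to approach a partition determined by that distribution. One also wants the graph to be sparse, because its edges govern the cost of the computation. This paper asks how far these two demands are compatible.

Consistency at fixed bandwidth was proved by von Luxburg, Belkin and Bousquet \cite{vLBB}. Spectral convergence to differential operators was studied by Belkin and Niyogi \cite{BN} and by Burago, Ivanov and Kurylev \cite{BIK}. Garc\'ia Trillos and Slep\v{c}ev \cite{GTS} used $\Gamma$-convergence to prove consistency on $\veps$-neighborhood graphs, for $d\ge3$ as soon as the mean degree is much larger than $\log n$. Rates, manifolds and $k$-nearest neighbor graphs were treated in \cite{GGHS,CGT}, again with degrees growing at least logarithmically. For those graphs the logarithm is needed, since they are disconnected below it \cite{Pen,BBSW}.

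At bounded mean degree the problem becomes one of stochastic homogenization. Braides and Caroccia \cite{BC} found the $\Gamma$-limit for planar Poisson clouds. Armstrong and Venkatraman \cite{AV1,AV2} obtained optimal spectral rates throughout the supercritical phase. Their results concern the percolation cluster of a Euclidean cloud of constant intensity. Thus a positive fraction of the points is left out, and the bandwidth must exceed a percolation threshold whose value is not known exactly.

There is another way to build sparse graphs: insert the points one after another and join each to a few of its nearest \emph{predecessors}. This construction underlies the navigable small world indexes used for similarity search \cite{NSW,HNSW}. Pranji\'c, Koloski, Lavra\v{c}, Pollak and Robnik-\v{S}ikonja \cite{PKL} recently proposed it for spectral clustering. They observed that the graph is always connected, and found in experiments that very few neighbors suffice. With one neighbor the graph is the on-line nearest neighbor tree \cite{PW,Ald,LM}.

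We prove that two neighbors are enough, in every dimension. The result covers unnormalized and normalized spectral clustering, and it applies to the whole sample.

\subsection{Incremental graphs on point clouds}\label{sec:graph}
Let $d\ge2$ and let $M\subset\R^N$ be a compact connected Lipschitz manifold of dimension $d$, possibly with boundary. By this we mean that there are finitely many bi-Lipschitz maps $\Phi:[0,1]^d\to M$, called \emph{charts}, such that the interiors of their images relative to $M$ cover $M$. Smooth compact manifolds, closures of bounded Lipschitz domains and boundaries of convex bodies are examples. Let $\nu=\rho\,\mathcal H^d|_M$ be a probability measure, with $\rho$ measurable and bounded above and below by positive constants. Let $x_1,x_2,\dots$ be independent samples from $\nu$, and let $\nu_n=\frac1n\sum_{i\le n}\delta_{x_i}$.

Fix $k\ge2$. The first $k$ points are joined to one another. For $i>k$, let $y_1,\dots,y_k$ be the $k$ points of $\{x_1,\dots,x_{i-1}\}$ nearest to $x_i$, in order of Euclidean distance, with ties broken lexicographically. We join $x_i$ to some of them by a fixed rule with the following properties.
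\begin{itemize}
\item[\textbf{(R1)}] The selection depends only on the order relations among the pairwise distances of $x_i,y_1,\dots,y_k$.
\item[\textbf{(R2)}] The point $y_1$ is selected.
\item[\textbf{(R3)}] The point $y_2$ is selected whenever $|x_i-y_2|\le|y_1-y_2|$.
\end{itemize}
The main example selects all $k$ points. We call it the \emph{incremental $k$-nearest neighbor graph}. Another example is the selection heuristic of \cite{HNSW}, which rejects a candidate lying closer to an already selected one than to $x_i$.

Let $W$ be the adjacency matrix of the graph on $x_1,\dots,x_n$, and $\cD$ its degree matrix. We consider the Laplacians
\[
\mathcal L_n=\cD-W,\qquad \mathcal N^{rw}_n=\cD^{-1}\mathcal L_n,\qquad \mathcal N_n^{sym}=\cD^{-1/2}\mathcal L_n\cD^{-1/2}.
\]
The eigenvalues of $\mathcal L_n$, in increasing order, are $\lambda_j^{(n)}$. The other two matrices have common eigenvalues $\tau_j^{(n)}$.

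To form $m$ clusters, one embeds the vertices in $\R^m$ by the first $m$ eigenvectors and takes an optimal $m$-means partition of the image. For $\mathcal L_n$ the eigenvectors are taken orthonormal. For $\mathcal N_n^{rw}$ they are orthonormal with respect to the degrees \cite{SM}. For $\mathcal N_n^{sym}$ they are orthonormal, and the embedded points are then projected to the unit sphere \cite{NJW}.

\subsection{The continuum problem}
Let $H^1(M)$ consist of the functions which are $H^1$ in every chart. Put
\[
G(u)=\int_M|\nabla u|^2\rho^{1-2/d}\,d\mathcal H^d\quad\text{for }u\in H^1(M),
\]
and $G=\infty$ elsewhere in $L^2(\nu)$. The operator of this form in $L^2(\nu)$ is
\[
\mathcal Lu=-\rho^{-1}\operatorname{div}\big(\rho^{1-2/d}\nabla u\big)
\]
with Neumann boundary conditions. It also describes the usual $k$-nearest neighbor graph when $k\to\infty$ \cite{THJ,CGT}. Its spectrum is discrete, with eigenvalues $0=\lambda_1<\lambda_2\le\cdots$.

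A \emph{spectral clustering of $\nu$} is obtained as follows. Push $\nu$ forward by orthonormal eigenfunctions $(u_1,\dots,u_m)$, followed in the symmetric case by the projection to the sphere. Take an optimal $m$-means partition of the resulting measure and pull it back to $M$.

\subsection{Comparing discrete and continuum functions}
We use the $TL^2$ topology of \cite{GTS0,GTS}. Functions $u_n\in L^2(\nu_n)$ converge to $u\in L^2(\nu)$ in $TL^2$ if there are couplings $\pi_n$ of $\nu$ and $\nu_n$ with
\[
\int\big(|x-y|^2+|u(x)-u_n(y)|^2\big)\,d\pi_n(x,y)\to0.
\]
Sums and inner products pass to the limit under this convergence \cite[Section 2.1]{GTS}. Almost surely $\nu_n\rightharpoonup\nu$. The triangle inequality then shows that $u_n\to u$ in $TL^2$ if and only if
\begin{equation}\label{eq:TL}
\inf_{g\in C(M)}\Big(\|u-g\|_{L^2(\nu)}+\limsup_{n\to\infty}\|u_n-g\|_{L^2(\nu_n)}\Big)=0.
\end{equation}

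\subsection{Convergence of eigenvalues, eigenvectors and clusters}
Set
\[
\kappa_n=n^{1-2/d}\quad\text{if }d\ge3,\qquad \kappa_n=\log n\quad\text{if }d=2.
\]
Apply the selection rule to the origin of $\R^d$, with a Poisson process of unit intensity as its set of predecessors. Let $S$ be the selected set and put $\beta=2\,\E|S|$. For $d=2$ put
\begin{equation}\label{eq:sigma2}
\sigma=\frac12\,\E\sum_{y\in S}|y|^2 .
\end{equation}
For $d\ge3$ the constant $\sigma$ is defined by the cell problem \eqref{eq:sigma}. In both cases it depends only on $d$ and the rule. For the incremental $k$-nearest neighbor graph $\beta=2k$, and \eqref{eq:sigma2} equals $\frac{k(k+1)}{4\pi}$.

\begin{theorem}[Consistency of spectral clustering]\label{thm:main}
In the setting of Subsection \ref{sec:graph} we have $0<\sigma<\infty$, and the following hold with probability one.
\begin{enumerate}
\item Eigenvalues: for every $j$,
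\[
\lim_{n\to\infty}\frac n{\kappa_n}\lambda_j^{(n)}=\sigma\lambda_j,\qquad
\lim_{n\to\infty}\frac n{\kappa_n}\tau_j^{(n)}=\frac\sigma\beta\lambda_j.
\]
\item Eigenvectors: every sequence of $j$-th eigenvectors of $\mathcal L_n$ or of $\mathcal N_n^{rw}$, normalized in $L^2(\nu_n)$, is precompact in $TL^2$. Its limit points are normalized eigenfunctions of $\mathcal L$ with eigenvalue $\lambda_j$.
\item Clusters: let $C_1^n,\dots,C_m^n$ be produced by any of the three algorithms. Every subsequence has a further subsequence along which $\nu_n|_{C_i^n}\rightharpoonup\nu|_{C_i}$ for all $i$, where $C_1,\dots,C_m$ is a spectral clustering of $\nu$.
\end{enumerate}
\end{theorem}

As in \cite{GTS}, the spectral statements follow from a variational one. Orient the edges arbitrarily, write $\nabla u(e)=u(y)-u(x)$ for $e=xy$, and define
\[
E(u)=\sum_e|\nabla u(e)|^2,\qquad G_n(u)=\frac{E(u)}{\kappa_n}.
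\]

\begin{theorem}[$\Gamma$-convergence and compactness]\label{thm:gamma}
In the same setting, the following hold with probability one.
\begin{enumerate}
\item If $\|u_n\|_{L^2(\nu_n)}$ and $G_n(u_n)$ are bounded, then $(u_n)$ is precompact in $TL^2$.
\item If $u_n\to u$ in $TL^2$, then $\liminf G_n(u_n)\ge\sigma G(u)$.
\item For each $u\in L^2(\nu)$ there are $u_n\to u$ in $TL^2$ with $\limsup G_n(u_n)\le\sigma G(u)$.
\end{enumerate}
\end{theorem}

The second neighbor cannot be dispensed with.

\begin{proposition}\label{prop:one}
If each point is joined only to its nearest predecessor, then almost surely $n\lambda_j^{(n)}/\kappa_n\to0$ for every $j$.
\end{proposition}

\subsection{Discussion}
Theorem \ref{thm:main} and Proposition \ref{prop:one} place the threshold at $k=2$, whatever the dimension, the manifold and the density. None of these is used in building the graph. The limiting clusters do not depend on $k$ or on the rule.

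Connectedness does not explain the result, since the graph with $k=1$ is connected too. Nor does the graph resemble $M$ as a metric space. It has edges at all length scales, and its diameter is at most polylogarithmic in $n$. For $d\ge3$ the long edges are negligible. For $d=2$ every scale contributes equally to the energy, which produces the factor $\log n$.

We obtain no rates of convergence. We assume that the nearest predecessors are found exactly and that edges are never deleted. Practical indexes use approximate search and often cap the degrees, and we do not treat these modifications.

\subsection{Outline of the approach}
The central estimate is Proposition \ref{prop:core}. A cube whose side is $R$ times the typical spacing is divided by the nearest predecessor tree into very few subtrees, at most a small power of $R$. Two late points falling close together, on opposite sides of an interface between subtrees, create a path across it. There are so few subtrees that we can take a union bound over all ways to split them into two groups. It follows that nearly all vertices of the cube are joined by short local paths. The idea of gluing large pieces by sprinkling comes from Benjamini and Tassion \cite{BT}. Here the later sample points supply the sprinkling.

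From this we build a Sobolev interpolant, using good cubes of varying sizes in the manner of Armstrong and Dario \cite{AD}. We also show that the vertices missed by the interpolant cannot support an eigenvector. The interpolant is nearly affine at most scales. For $d\ge3$ this reduces the problem to a subadditive cell formula, as in Dal Maso and Modica \cite{DMM}. For $d=2$ we show that an old vertex is tied to its surroundings at many later scales. Its value then cannot relax, and the constant can be computed.

Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:compact} proves compactness, and Section \ref{sec:gamma} completes the proof of Theorem \ref{thm:gamma}. Section \ref{sec:spec} proves Theorem \ref{thm:main} and Proposition \ref{prop:one}.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C$ may depend on $M$, $\rho$ and the rule. We fix $\eta=1/(10d)$.

\subsection{Charts and cubes}
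Balls $B(x,r)$ are closed Euclidean balls intersected with $M$. We have $cr^d\le\nu(B(x,r))\le Cr^d$ for $x\in M$ and $r\le\operatorname{diam}M$. When a chart $\Phi$ is fixed, we identify points and subsets of $[0,1]^d$ with their images. With $\mathbf g=D\Phi^TD\Phi$, the density of $\nu$ in the chart is $\rho\sqrt{\det\mathbf g}$. Put
\[
\ba=\rho^{1-2/d}\sqrt{\det \mathbf g}\;\mathbf g^{-1}.
\]
Order the charts, and let $O_\Phi$ be the set of points of $(0,1)^d$ whose image lies in no earlier chart. The sets $\Phi(O_\Phi)$ are disjoint, cover $M$ up to a null set, and are open in $M$ by invariance of domain. Thus
\begin{equation}\label{eq:Gchart}
G(u)=\sum_\Phi\int_{O_\Phi}\ba\nabla(u\circ\Phi)\cdot\nabla(u\circ\Phi).
\end{equation}

\subsection{Birth times}
For each $n$, give $x_1,\dots,x_n$ increasing \emph{birth times}, distributed as the order statistics of $n$ uniform variables on $(0,n]$, independently of the sample. The result is a Poisson process on $M\times(0,n]$ with intensity $\nu\otimes ds$, conditioned to have $n$ points. Let $V_t$ be the set of vertices born by time $t$. An edge $e$ is born with its younger endpoint, at a time $s_e$. We write $E(u;B,I)$ for the part of $E(u)$ coming from edges with both endpoints in $B$ and with $s_e\in I$.

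All probabilities below are computed for the unconditioned process. An event is \emph{overwhelming} if it fails with probability $O(n^{-A})$ for every $A$. The conditioning has probability at least $cn^{-1/2}$. So, by the Borel--Cantelli lemma, an overwhelming event holds for the actual sample for all large $n$, almost surely. We use countably many such events and assume that they hold.

Given a rational $\gamma\in(0,1/10]$, let
\[
\cT=\{n\}\cup\{4^i:\ n^\gamma\le4^i\le n\}.
\]
We have $|V_t|=(1+o(1))t$ for $t\in\cT$. At time $t$ the typical spacing is $h=h_t=t^{-1/d}$. A dyadic cube of side $r$ has \emph{size $R$ at time $t$} if $R$ is the power of two with $R/2<r/h\le R$.

We use the following concentration bound. Suppose $Y_1,\dots,Y_J$ have uniformly bounded moments of each order and can be split into a bounded number of families, each consisting of independent variables. The Marcinkiewicz--Zygmund inequality gives
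\begin{equation}\label{eq:conc}
\mathbb P\Big(\Big|\sum_i(Y_i-\E Y_i)\Big|>J^{2/3}\Big)=O(J^{-A})\quad\text{for every }A.
\end{equation}

\subsection{The tree of parents}
The nearest predecessor of a vertex is its \emph{parent}. By (R2) the two are joined. Let $\ell(x)$ be the distance from $x$ to its $k$-th nearest predecessor, with $\ell=\operatorname{diam}M$ for the first $k$ vertices. For an edge $e$ born with $x$, put $\ell_e=\ell(x)$. This bounds the length of $e$. A set of diameter at most $r$ contains at most $k$ vertices with $\ell>r$. Hence, deterministically,
\begin{equation}\label{eq:long}
\#\{e:\ell_e>r\}\le Cr^{-d}.
\end{equation}

\begin{lemma}\label{lem:gap}
If $V_t\cap B(y,3r)=V_t\cap B(y,r)$, then every vertex of this set descends from its oldest vertex, through parents belonging to the set.
\end{lemma}
\begin{proof}
Every vertex of the set other than the oldest has a predecessor within distance $2r$. Its parent therefore lies in $V_t\cap B(y,3r)$.
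\end{proof}

The next lemma is a form of the known logarithmic depth of the tree; compare \cite{Ald,LM}.

\begin{lemma}\label{lem:depth}
Add a vertex $x$, born at time $s$, to the Poisson process. The probability that its $j$-th ancestor exists and is born after time $\tau$ is at most $2^{-j}s/\tau$.
\end{lemma}
\begin{proof}
Condition on the positions of the vertices born before $s$. Their birth times are independent and uniform. Suppose the $i$-th ancestor has been found and is born at $s_i$, where $s_0=s$. Inspect the remaining vertices in order of distance from it until one born before $s_i$ appears. Vertices inspected at earlier steps are not born before $s_i$ and can be skipped. So the next birth time, if there is one, is conditionally uniform on $(0,s_i)$. Setting $s_j=0$ when there is no $j$-th ancestor, we get $\E s_j\le2^{-j}s$. Markov's inequality finishes the proof.
\end{proof}

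Apply this with $\tau=1$ and use the Mecke formula. Since $|V_1|\le\log^2n$ is overwhelming, so is the event
\begin{equation}\label{eq:depth}
\text{every vertex has at most $3\log^2n$ ancestors.}
\end{equation}

\subsection{Affine approximation}
Let $w\in W^{1,q}((0,1)^d)$ and let $r$ be dyadic. On each dyadic cube of side $r$, let $g_r$ be the mean of $\nabla w$, and let $A_rw$ be the affine function with gradient $g_r$ and the same mean as $w$. The following is a weak form of Dorronsoro's theorem \cite{Dor}.

\begin{lemma}\label{lem:affine}
Let $1<q<2$ and $\theta>0$. If $\|\nabla w\|_q\le1$, then $\|w-A_rw\|_q\le\theta r$ for all dyadic $r\le 1$, with a number of exceptions bounded in terms of $d,q,\theta$.
\end{lemma}
\begin{proof}
Let $C_P$ be the Poincar\'e constant of the unit cube. There is a dyadic $\varsigma$ such that every $w$ of mean zero satisfies
\[
\|w\|_q\le C_P\|g_\varsigma\|_q+\tfrac\theta4\|\nabla w\|_q.
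\]
Otherwise take counterexamples with $\varsigma\to0$ and $\|\nabla w\|_q=1$. A subsequence converges in $L^q$ to some $w_0$, and $g_\varsigma\rightharpoonup\nabla w_0$. Then $\|w_0\|_q\ge C_P\|\nabla w_0\|_q+\theta/4$, which is impossible.

Apply the inequality to $w-A_rw$ on each cube of side $r$. This gives
\[
\|w-A_rw\|_q\le r\big(C_P\|g_{\varsigma r}-g_r\|_q+\theta/2\big).
\]
By Jensen's inequality, $\|g_r\|_q$ increases as $r$ decreases, is at most $1$, and is at most $\|\frac12(g_r+g_{\varsigma r})\|_q$. By uniform convexity of $L^q$, the inequality $C_P\|g_{\varsigma r}-g_r\|_q>\theta/2$ forces $\|g_{\varsigma r}\|_q-\|g_r\|_q\ge c(\theta)>0$. This can happen only for boundedly many $r$.
\end{proof}

\section{Connectivity and compactness}\label{sec:compact}

Fix a chart. We consider its dyadic cubes $Q$ of side $r\le r_0$, where $r_0$ is a small dyadic constant. Let $x_Q$ be the center of $Q$, and let $3Q$ be the concentric cube of side $3r$, intersected with $[0,1]^d$. Put $Q^*=B(x_Q,C_*r)$. The constant $C_*$ is large, so that $3Q\subset Q^*$ and $(Q')^*\subset Q^*$ whenever $Q'\subset Q$. For cubes of a given side, the sets $Q^*$ have bounded overlap.

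\subsection{Good cubes}

\begin{proposition}\label{prop:core}
Let $Q$ have side $r$ and size $R\ge R_0$ at time $t$. There is an event, ``$Q$ is good at time $t$'', which is determined by the process in $Q^*\times(0,t]$, has probability at least $1-e^{-c\log^2R}$, and implies the following.
\begin{itemize}
\item[(a)] Each dyadic child of $Q$ contains between $cR^d$ and $CR^d$ vertices of $V_t$.
\item[(b)] There is a subset of $V_t\cap3Q$, called the \emph{core}, which omits at most $R^\eta$ vertices of $V_t\cap 3Q$. Any two of its vertices are joined by a path in $Q^*$ with at most $R^\eta$ edges, all born in $(r^{-d},t]$.
\end{itemize}
The probability bound remains valid if one deterministic vertex born by time $r^{-d}$ is added to the process.
\end{proposition}

\begin{proof}
Part (a) follows from Poisson tail bounds. For (b), rescale length and time so that $t=h=1$. Then $r$ is comparable to $R$, and births in a ball of radius $s$ occur at a rate comparable to $s^d$.

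Write $B_a=B(x_Q,ar)$ and choose $C_0\geq 1$ with $3Q\subset B_{C_0}$. As $r_0$ is small, some chart, possibly a different one, has a subcube $P$ with $B_{2C_0}\subset P\subset B_{C_1}$. We take $C_*\ge C_1+3$. Put
\[
L=r^{\eta'},\qquad \tau=(L^2/r)^d,\qquad b=\lfloor\log_3L\rfloor,
\]
where $\eta'>0$ is small. Exponents written $O(1)$ depend only on $d$.

\textbf{Step 1: Roots.} Consider the following conditions.
\begin{itemize}
\item[(E1)] Each point of $B_{C_1+2}$ has $k$ vertices of $V_\tau$ within distance $r/L$, and a vertex of $V_{1/2}$ within distance $L$.
\item[(E2)] $B_{C_1+3}$ contains at most $CL^{2d}$ vertices of $V_\tau$. No ball of radius $1/L$ centered in $B_{C_1+2}$ contains more than $b$ vertices.
\item[(E3)] From each vertex in $B_{C_1+1}$, the chain of parents reaches $V_\tau$ in at most $L$ steps.
\end{itemize}
Poisson bounds on a net of balls show that (E1) and (E2) fail with probability at most $r^{O(1)}\big(e^{-cL}+(CL^{-d})^b\big)$. By Lemma \ref{lem:depth} and the Mecke formula, (E1) holds and (E3) fails with probability at most $r^{O(1)}2^{-L}$. The total is at most $e^{-c\log^2R}$. An added old vertex does not affect these bounds. It belongs to $V_\tau$, raises each count by at most one, and stops any chain which meets it.

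Assume (E1)--(E3). The chains in (E3) have steps of length at most $r/L$, so they stay in $B_{C_1+2}$. All edges born in $B_{C_1+2}$ after time $\tau$ are determined by the process in $Q^*$. The first vertex of $V_\tau$ on the chain of $y$ is the \emph{root} of $y$. There are at most $CL^{2d}$ roots.

For $z\in P$, let $a(z)$ be the vertex of $V_{1/2}$ nearest to $z$. Call $y\in V_{1/2}$ \emph{ordinary} if its distance from $V_\tau$ exceeds $1$. By (E2), only $L^{O(1)}$ vertices of $V_{1/2}\cap P$ are not ordinary. We claim that, for ordinary $y$ within distance $1$ of $P$,
\begin{equation}\label{eq:fat}
a(z)\text{ has the same root as }y\quad\text{for all }z\in P\cap B(y,L^{-2}).
\end{equation}
Indeed, the $b+1$ numbers $|V_{1/2}\cap B(y,3^{-i}/L)|$, $0\le i\le b$, are monotone and lie between $1$ and $b$. Two consecutive ones agree. So Lemma \ref{lem:gap} applies with a radius $s\in[L^{-2},L^{-1}]$. The vertices of $V_{1/2}\cap B(y,s)$ are not in $V_\tau$, hence they share a root. For $z\in B(y,s)$ the vertex $a(z)$ lies in $B(y,2s)$ and so is one of them.

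\textbf{Step 2: Interfaces are large.} Condition on the process up to time $1/2$, assuming that it satisfies (E1)--(E3). Color each root red or blue. Give each vertex the color of its root, and each $z\in P$ the color of $a(z)$. Call the coloring \emph{balanced} if $P$ contains at least $H$ ordinary vertices of each color. Here $H=L^{C_2}$, with $C_2=C_2(d)$ chosen below.

Fix a balanced coloring. Divide $P$ into congruent cubical cells of side comparable to $L^{-3}$, and give each cell a color which occupies at least half of its $\nu$-measure. By \eqref{eq:fat} and (E2) there are at least $H/b$ cells of each color. The edge isoperimetric inequality in the grid \cite{BL} gives at least $c(H/b)^{1/2}$ adjacent pairs of cells with different colors.

Discard the $L^{O(1)}$ pairs within distance $2$ of $V_\tau$. No vertex of $V_{1/2}$ is within distance $L^{-2}/2$ of a remaining pair. Such a vertex would be ordinary, and \eqref{eq:fat} would give both cells its color. Among the remaining pairs we can choose $H^{1/2}L^{-O(1)}-L^{O(1)}$ at mutual distances greater than $10L$.

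\textbf{Step 3: Later points cross the interface.} Fix a chosen pair. Suppose that during $(\frac12,\frac12+L^{-d}]$ exactly two points $z,z'$ are born within distance $2L$ of it, one in each cell and each with the color of its cell.

If $z$ is born first, its parent is $a(z)$. The two nearest predecessors of $z'$ are then $z$ and $a(z')$, in this order. By (R2) and (R3), the graph contains the path
\[
a(z),\ z,\ z',\ a(z')
\]
provided $|z'-a(z')|\le|z-a(z')|$. If $z'$ is born first, the same holds provided $|z-a(z)|\le|z'-a(z)|$. At least one of these inequalities is true, because otherwise
\[
|z-a(z)|>|z'-a(z)|\ge|z'-a(z')|>|z-a(z')|\ge|z-a(z)|.
\]

The expected number of births in the space-time region under consideration is bounded. So the configuration just described, with a favorable order of birth, has probability at least $cL^{-8d}$. These events are independent for different chosen pairs. If $C_2$ is large, the probability that none occurs is at most $\exp(-L^{2d+1})$. There are at most $2^{CL^{2d}}$ colorings. Hence, outside an event of probability $e^{-L}$:
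\begin{itemize}
\item[(E4)] For every balanced coloring, a path in $B_{C_1+1}$ of three edges born after time $1/2$ joins a red vertex to a blue vertex.
\end{itemize}
We call $Q$ good if (a) and (E1)--(E4) hold.

\textbf{Step 4: The core.} Link two roots if a path as in (E4) joins vertices having these roots. Consider the connected classes of roots, and weigh each class by its number of ordinary vertices in $P$. By (E4), the classes cannot be split into two groups which both have weight at least $H$. So one class carries all the weight except at most $3H$.

Let the core consist of the vertices of $3Q$ whose roots lie in that class. Any two are joined by a path with at most $CL^{2d}(2L+3)$ edges, all born after $\tau\ge r^{-d}$. By (E1) and (E3), the chain of a vertex of $3Q$ enters $V_{1/2}$ within distance $L^2$ of its start, hence inside $P$. For a vertex outside the core, it enters at one of $L^{O(1)}$ exceptional vertices. By (E2) there are $L^{O(1)}$ vertices outside the core. We finish by choosing $\eta'$ so small that these bounds are at most $R^\eta$.
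\end{proof}

For every $A$, the following event is overwhelming. For all $t$ with $t\in\cT$ or $4t\in\cT$, and all $R\ge R_0$,
\begin{equation}\label{eq:bad}
\#\{\text{cubes of size $R$ which are not good at time }t\}\le C_A\,tR^{-A}.
\end{equation}
To see this, take $A\ge 2d$. Use \eqref{eq:conc} for $R\le t^{1/(3A)}$, and a union bound for larger $R$. In particular, for each $c>0$, all cubes of size at least $n^c$ are good when $n$ is large.

We take $R_0$ so large that $cR^d$ is much larger than $R^\eta$. Then the cores of two good cubes intersect if the cubes have the same size and touch, or if one is a child of the other. This remains true when the two cores are taken at times whose ratio is at most $5$.

\subsection{Interpolation}
Fix $T\in\cT$. Cubes of size $R_0$ at time $T$ are \emph{base cubes}. For a base cube $z$, let $Q(z)$ be the smallest dyadic cube containing $z$ which is good and whose dyadic ancestors, up to side $r_0$, are all good. Given a function $u$ on the vertices, let $v$ be the function on $[0,1]^d$ whose value on $z$ is the value of $u$ at a chosen vertex of the core of $Q(z)$.

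Let $Q\supset Q(z)$ have side $r$ and size $R$, and let $y$ be in its core. We pass through the intersecting cores of the cubes between $Q(z)$ and $Q$, and use the Cauchy--Schwarz inequality on each path. Summing a geometric series gives
\begin{equation}\label{eq:chain}
|v(z)-u(y)|^2\le CR^\eta E\big(u;Q^*,(r^{-d},T]\big).
\end{equation}

Let $R(z)$ be the largest size of $Q(z')$ among base cubes $z'$ equal to or touching $z$. By \eqref{eq:bad}, the set where $R(z)=R$ has measure at most $C_AR^{-A}$ for every $A$. When $T=n$, the base cube $z$ contains at most $CR(z)^d$ vertices. H\"older's inequality therefore gives
\begin{equation}\label{eq:count}
\frac1n\sum_x|g(x)|\le C_p\|g\|_p\qquad(p>1)
\end{equation}
for every $g$ which is constant on the base cubes of time $n$. Here and below, sums over $x$ run over the vertices in the chart.

\begin{proposition}\label{prop:interp}
Suppose $\|u_n\|_{L^2(\nu_n)}$ and $G_n(u_n)$ are bounded. There are times $T=T_n\in\cT$, with $T=n$ if $d\ge3$ and $T\ge n^{1-\gamma}$ if $d=2$, for which the interpolants $v_n$ have the following properties.
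\begin{itemize}
\item[(a)] There are functions $w_n$, bounded in $W^{1,q}$ for every $q\in(1,2)$, with $\|\nabla w_n\|_q^2\le C G_n(u_n)$ and $\|v_n-w_n\|_q\le Ch_T$. The constants may depend on $q$ and $\gamma$.
\item[(b)] $\frac1n\sum_x|u_n(x)-v_n(x)|^2\to0$.
\item[(c)] If $d\ge3$, then for each $R\ge R_0$ one can remove $Cn/R$ vertices so that, over the rest, $\frac1n\sum|u_n(x)-v_n(x)|^2\le C_Rh_n^2$.
\end{itemize}
\end{proposition}

\begin{proof}
We drop the index $n$.

\textbf{Step 1: The gradient bound.} Put
\[
\bar E_T=\sum_{s_e\le T}\frac{s_e}T|\nabla u(e)|^2.
\]
The sum of $\bar E_T$ over the powers $T$ of four is at most $\frac43E(u)$. So for $d=2$ we can choose $T\ge n^{1-\gamma}$ with $h_T^{d-2}\bar E_T\le CG_n(u)$. For $d\ge3$ this holds with $T=n$.

Write $h=h_T$, and let $\omega(z)$ be the largest value of $|v(z)-v(z')|$ over base cubes $z'$ touching $z$. The edges in \eqref{eq:chain} have $s_e/T\ge R^{-d}$. Apply \eqref{eq:chain} to the cubes of size $R=R(z)$ containing $z$ and $z'$, whose cores intersect. We find that $\omega(z)^2$ is at most $CR^{d+1}$ times the part of $\bar E_T$ within distance $CRh$ of $z$. By H\"older's inequality,
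\[
\int(\omega/h)^q\le C\sum_R(R^{-A})^{1-q/2}\big(R^{2d+1}h^{d-2}\bar E_T\big)^{q/2}\le CG_n(u)^{q/2}
\]
when $A$ is large. Reflect $v$ across the faces of the unit cube and mollify it at the scale of the base cubes. The resulting function $w$ satisfies $|\nabla w|\le C\omega/h$ and $|v-w|\le\omega$. This proves (a), except for a bound on the mean $\bar v$ of $v$.

Take $q$ close to $2$. The Sobolev inequality bounds $v-\bar v$ in $L^p$ for some $p>2$. Here we use that $\omega$ is constant on base cubes, so that $\|\omega\|_p\le Ch^{d/p-d/q}\|\omega\|_q\le C$.

\textbf{Step 2: Vertices in cores.} For (c), remove the vertices of the base cubes $z$ for which $Q(z)$ has size greater than $R$. Also remove those omitted by the core of their cube of size $R$. There are at most $Cn/R$ of these in all. Summing \eqref{eq:chain} over the others gives (c).

For (b), use cubes of size $R_1\asymp n^{1/d^2}$ at time $n$. They contain at most $Cn^{1/d}$ vertices each, and they and their ancestors are good at both times $T$ and $n$. The two cores of such a cube intersect. Indeed, when $d=2$ it contains at least $cn^{1/4}$ vertices of $V_T$, while each core omits at most $n^\eta$.

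Call a vertex \emph{loose} if it is not in the time-$n$ core of its cube of size $R_1$. There are $o(n)$ loose vertices. By \eqref{eq:chain} and Proposition \ref{prop:core}(b),
\[
\frac1n\sum_{x\text{ not loose}}|u(x)-v(x)|^2\le Cn^{\eta+1/d-1}E(u)\to0.
\]
Together with \eqref{eq:count} and the bound on $\|u\|_{L^2(\nu_n)}$, this bounds $\bar v$ and completes (a). Now $v$ is bounded in $L^p$ with $p>2$. So \eqref{eq:count} and H\"older's inequality give $\frac1n\sum_{\rm loose}v^2\to0$.

\textbf{Step 3: Loose vertices.} It remains to prove that $\frac1n\sum_{\rm loose}u^2\to0$. All cores in this step are taken at time $n$. Assign a loose vertex $x$ to the smallest cube $Q\ni x$ of size $R>R_1$ whose core contains $x$, if there is one. At most $CR^\eta$ vertices are assigned to $Q$, since each is omitted by the core of a child of $Q$. The core of $Q$ has at least $cR^d$ vertices, so
\[
u(x)^2\le CR^\eta E(u;Q^*,(0,n])+CR^{-d}\sum_{y\in3Q}u(y)^2.
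\]
The assigned vertices therefore contribute at most
\[
C\sum_{R>R_1}\Big(R^{2\eta}\frac{E(u)}n+R^{\eta-d}\|u\|_{L^2(\nu_n)}^2\Big).
\]
This tends to zero, because $R\le Cn^{1/d}$ and $E(u)/n\le Cn^{-2/d}\log n$.

At most $Cn^\eta$ loose vertices are unassigned. By \eqref{eq:depth}, each satisfies $u(x)^2\le2\|u\|^2_{L^2(\nu_n)}+CE(u)\log^2n$. Their contribution tends to zero as well.
\end{proof}

\subsection{Compactness}
\begin{proof}[Proof of Theorem \ref{thm:gamma}(1)]
By Proposition \ref{prop:interp}(a) and Rellich's theorem, along a subsequence $v_n$ converges in each chart to a function $f_\Phi$, in $L^p$ for some $p>2$. By Proposition \ref{prop:interp}(b) and \eqref{eq:count}, every $g\in C(M)$ satisfies
\begin{equation}\label{eq:ident}
\limsup_n\frac1n\sum_x|u_n(x)-g(x)|^2\le C\|f_\Phi-g\circ\Phi\|_p^2.
\end{equation}
Approximate each $f_\Phi$ by continuous functions and combine these with a partition of unity $(\chi_\Phi)$. This verifies \eqref{eq:TL} for $u=\sum_\Phi\chi_\Phi\,f_\Phi\circ\Phi^{-1}$.
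\end{proof}

Comparing \eqref{eq:ident} with \eqref{eq:TL}, and using the strong law of large numbers on the image of the chart, we see that $f_\Phi=u\circ\Phi$. Consequently,
\begin{equation}\label{eq:weak}
u_n\to u\text{ in }TL^2,\ \ \sup_nG_n(u_n)<\infty\quad\Longrightarrow\quad w_n\rightharpoonup u\circ\Phi\text{ in }W^{1,q}.
\end{equation}

\section{$\Gamma$-convergence of the Dirichlet energies}\label{sec:gamma}

For $d\ge3$ we treat all edges at once. For $d=2$ we treat one generation of edges at a time. The following notation, in which $r$ is the side of a cube and $h=h_t$, covers both cases:
\[
\begin{array}{llll}
d\ge3:&\cE_t=\{e:s_e\le t\},&\bar\sigma=\sigma,&\bar r=r,\\[2pt]
d=2:&\cE_t=\{e:t/4<s_e\le t\},&\bar\sigma=\sigma\log4,&\bar r=h.
\end{array}
\]
For $t\in\cT$ and large $\Lambda$ we have
\begin{equation}\label{eq:UI}
h^{d-2}\sum_{e\in\cE_t,\ \ell_e>\Lambda h}\ell_e^2\le C/\Lambda.
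\end{equation}
For $d\ge3$ this follows from \eqref{eq:long} by dyadic summation. For $d=2$, a vertex born after $t/4$ with $\ell>Rh$ lies in a cube of size comparable to $R$ which has fewer than $k$ vertices of $V_{t/4}$. That cube is not good at time $t/4$, and it contains at most $k$ such vertices. So \eqref{eq:UI} follows from \eqref{eq:bad}.

\subsection{The cell problem}
The \emph{flat model} is the graph built by our rule on a Poisson process of unit intensity on $\R^d\times(0,1]$. Its law is ergodic under translations and invariant under rotations. In this subsection, sums run over the edges of $\cE_1$, and $\xi\cdot e=\xi\cdot(y-x)$ for $e=xy$.

Put $F(x)=\sum_{e\ni x}\ell_e^2$. A vertex born at time $s$ has $\E\ell^2=Cs^{-2/d}$, which is integrable over the birth times allowed in $\cE_1$. By stationarity, $\E\sum_{x\in U}F(x)=C|U|$ with $C<\infty$. Let $U=RU_0$ for a fixed parallelepiped $U_0$, and let $c>0$. Dominated convergence gives
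\begin{equation}\label{eq:bdry}
\E\sum\big\{\ell_e^2:\ e\text{ has an endpoint in $U$, and leaves $U$ or has }\ell_e>cR\big\}=o(R^d).
\end{equation}

For $d=2$, the ergodic theorem and scaling give
\begin{equation}\label{eq:flat2}
\frac1{|U|}\sum_{e\subset U}(\xi\cdot e)^2\to\sigma|\xi|^2\int_{1/4}^1\frac{ds}s=\bar\sigma|\xi|^2\quad\text{in }L^1.
\end{equation}

For $d\ge3$ and bounded $U$, define
\[
\mathfrak m(U,\xi)=\min_\varphi\Big\{\sum_{e\subset U}(\xi\cdot e+\nabla\varphi(e))^2+3\sum_{e=xy,\ x\in U,\ y\notin U}\big((\xi\cdot e)^2+\varphi(x)^2\big)\Big\},
\]
where $\varphi$ is a function on the vertices in $U$. This is a quadratic form in $\xi$, bounded by $3|\xi|^2\sum_{x\in U}F(x)$. It is subadditive in $U$, since the square of a sum of three terms is at most three times the sum of their squares. Define
\begin{equation}\label{eq:sigma}
\sigma(\xi)=\inf\big\{\E\,\mathfrak m(U,\xi)/|U|:\ U\text{ a parallelepiped}\big\}.
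\end{equation}
Tile $U=RU_0$ by translates of a nearly optimal parallelepiped, up to a remainder of volume $o(R^d)$. Subadditivity and the ergodic theorem show that the positive part of $\mathfrak m(U,\xi)/|U|-\sigma(\xi)$ tends to zero in $L^1$. The mean of this difference is nonnegative, so
\begin{equation}\label{eq:flat3}
\mathfrak m(U,\xi)/|U|\to\sigma(\xi)\quad\text{in }L^1.
\end{equation}
Thus $\sigma(\xi)$ is a rotation invariant quadratic form. We write it as $\sigma|\xi|^2$. Since \eqref{eq:flat2} and \eqref{eq:flat3} concern quadratic forms, they hold uniformly for bounded $\xi$.

\subsection{Regular cubes}
Fix a chart, and write $O=O_\Phi$. Let $Q\subset O$ be a dyadic cube of side $r$. Call an edge \emph{short} if $\ell_e\le r$. Let $I_Q$ be the set of short edges of $\cE_t$ with both endpoints in $Q$. Let $\partial_Q$ be the set of those with exactly one endpoint in $Q$, and call that endpoint $x_e$. We compute $\xi\cdot e$ in chart coordinates.

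We say that $Q$ is \emph{$(\veps,\delta)$-regular at time $t$} if the following hold for all $|\xi|\le1/\veps$.
\begin{itemize}
\item[(i)] $h^{d-2}\sum_{\partial_Q}\ell_e^2\le\veps|Q|$. Moreover there is $\varphi$ on $V_t\cap Q$, with $|\varphi|\le\sqrt d\,r|\xi|$ and with $\varphi=0$ if $d=2$, such that
\[
h^{d-2}\Big(\sum_{I_Q}(\xi\cdot e+\nabla\varphi(e))^2+3\sum_{\partial_Q}\varphi(x_e)^2\Big)\le\bar\sigma\int_Q\ba\xi\cdot\xi+\veps|Q|.
\]
\item[(ii)] If $u$ is within $\delta\bar r$ of an affine function with gradient $\xi$ at all but $\delta t|Q|$ vertices of $V_t\cap Q$, then
\[
h^{d-2}\sum_{I_Q}|\nabla u(e)|^2\ge\bar\sigma\int_Q\ba\xi\cdot\xi-\veps|Q|.
\]
\item[(iii)] The number of vertices of $V_t\cap Q$ is within $\veps t|Q|$ of $t\nu(Q)$. The number of short edges born with them is within $\veps t|Q|$ of $\frac\beta2t\nu(Q)$.
\end{itemize}

\begin{lemma}\label{lem:regular}
For every $\veps>0$ there are $\delta>0$ and $R_\veps$ such that, for each fixed $R\ge R_\veps$, the following event is overwhelming. At every $t\in\cT$, the $(\veps,\delta)$-regular cubes of size $R$ cover $O$ except for a set of measure at most $\veps$.
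\end{lemma}

\begin{proof}
\textbf{Step 1: Constant coefficients.} Suppose first that $\Phi$ is linear on $\R^d$ and $\rho$ is constant. The map $z\mapsto(t\rho)^{1/d}\mathbf g^{1/2}z$, together with division of time by $t$, produces the flat model. It sends $Q$ to a translate $U$ of a dilate of a fixed parallelepiped, with diameter comparable to $R$. It turns $h^{2-d}\int_Q\ba\xi\cdot\xi$ into $|U|$ times the squared norm of the transformed slope, which we again call $\xi$. We claim that
\begin{equation}\label{eq:flatreg}
\lim_{\delta\to0}\limsup_{R\to\infty}\mathbb P(Q\text{ is not $(\veps,\delta)$-regular})=0.
\end{equation}
Constants in this step may depend on $\veps$.

Property (iii) follows from the ergodic theorem. Property (i) follows from \eqref{eq:bdry}, \eqref{eq:flat2} and \eqref{eq:flat3}. The bound on $\varphi$ holds because truncating $\xi\cdot x+\varphi$ to the range of $\xi\cdot x$ over $U$ increases no term of $\mathfrak m$.

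For (ii), note that every set $X$ of at most $C\delta|U|$ vertices of $U$ satisfies
\begin{equation}\label{eq:small}
\sum_{x\in X}F(x)\le C\Lambda\delta|U|+\sum_{x\in U}F(x)1_{\{F(x)>\Lambda\}}.
\end{equation}
Take $\Lambda$ large and then $\delta$ small. By Markov's inequality, the right side is an arbitrarily small multiple of $|U|$, with probability arbitrarily close to one. Now let $X$ be the set of exceptional vertices in (ii). If $d=2$, then $|\nabla u(e)-\xi\cdot e|\le C\delta$ on edges avoiding $X$, and (ii) follows from \eqref{eq:bdry} and \eqref{eq:flat2}.

Let $d\ge3$, and subtract the constant term of the affine function from $u$. Let $\psi$ be $u-\xi\cdot x$ truncated at $\pm C\delta R$, so that truncation occurs only on $X$. Let $0\le\zeta\le1$ vanish outside $U$, equal $1$ in $U$ outside a boundary layer $U'$ of volume $\theta|U|$, and have Lipschitz constant $C_\theta/R$. We test $\mathfrak m$ with $\varphi=\zeta\psi$. For $e=xy\subset U$,
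\[
\xi\cdot e+\nabla\varphi(e)=\big[\xi\cdot e+\zeta(x)\nabla\psi(e)\big]+\psi(y)\nabla\zeta(e).
\]
The bracket is a convex combination of $\xi\cdot e$ and $\nabla u(e)$. It equals $\nabla u(e)$ unless $e$ has an endpoint in $X\cup U'$. The last term is at most $C_\theta\delta\ell_e$ in absolute value. Edges which are not short or which leave $U$ contribute at most $C_\theta\ell_e^2$ each. Writing $Z$ for the random sum in \eqref{eq:bdry}, we obtain
\[
\mathfrak m(U,\xi)^{\frac12}\le\Big(\sum_{I_Q}|\nabla u|^2+C\sum_{x\in X\cup U'}F(x)\Big)^{\frac12}+C_\theta\delta\Big(\sum_{x\in U}F(x)\Big)^{\frac12}+C_\theta Z^{\frac12}.
\]
Choose $\theta$ small, then $\delta$ small, then $R$ large. By \eqref{eq:bdry}, \eqref{eq:flat3} and \eqref{eq:small}, property (ii) holds for all $u$ and $\xi$ simultaneously, with probability as close to one as we wish. This proves \eqref{eq:flatreg}.

\textbf{Step 2: Freezing the coefficients.} Regularity is determined by the vertices within distance $2r$ of $Q$ and their birth times. Almost every $z\in O$ is a point of differentiability of $\Phi$ and a Lebesgue point of $\ba$ and of the density. Fix such a $z$ and a size $R$. Let $Q\ni z$ have size $R$ at time $t$, and let $t\to\infty$ through the integers.

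Since $tr^d$ is bounded, the process near $Q$ can be coupled with the one whose density is frozen at $z$, so that they agree with probability tending to one. Distances near $Q$ differ from the frozen ones by $o(r)$. In the frozen model the pairwise distances are almost surely distinct from each other and from $r$. By (R1), the short edges of the two models agree with probability tending to one. (One may pass to subsequences along which $r/h$ converges.) Up to an event of vanishing probability, $(\veps/2,\delta)$-regularity in the frozen model then implies $(\veps,\delta)$-regularity of $Q$. Hence, for almost every $z$,
\[
\lim_{\delta\to0}\limsup_{R\to\infty}\limsup_{t\to\infty}\mathbb P(Q\ni z\text{ is not $(\veps,\delta)$-regular})=0.
\]

Integrate over $O$ and apply Fatou's lemma. For suitable $\delta$ and every large $R$, the expected uncovered measure is at most $\veps/2$ when $t$ is large. Regularity has a range of dependence of boundedly many cubes, so \eqref{eq:conc} completes the proof.
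\end{proof}

\subsection{The limsup inequality}
\begin{proof}[Proof of Theorem \ref{thm:gamma}(3)]
Lipschitz functions are dense in $H^1(M)$ and in $L^2(\nu)$. By a diagonal argument it suffices to treat a Lipschitz function $u$, allowing an arbitrarily small error in the energy. Constants may now depend on $u$.

Take $\veps$ small, a fixed $R\ge\max(R_\veps,1/\veps)$, and $t\in\cT$. In each chart put $f=u\circ\Phi$, and let $\xi_Q$ be the mean of $\nabla f$ on a cube $Q$ of size $R$. By Rademacher's and Lebesgue's theorems, $f$ is uniformly within $o(r)=o(h)$ of an affine function with gradient $\xi_Q$, except on cubes of total measure $o(1)$. Call $Q$ \emph{usable} if it is regular and is not such an exception. Set $\tilde u=u+\varphi$ on usable cubes, with $\varphi$ given by (i) for $\xi_Q$. Elsewhere set $\varphi=0$ and $\tilde u=u$. Then $|\tilde u-u|\le Cr\to0$.

We estimate $h^{d-2}\sum_{\cE_t}|\nabla\tilde u|^2$. On $I_Q$, for usable $Q$, we have $\nabla\tilde u=\xi_Q\cdot e+\nabla\varphi+o(h)$. There are at most $Ct$ edges, so the last term is negligible. On a short edge $xy$ leaving a usable cube,
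\[
|\nabla\tilde u|^2\le C\ell_e^2+3\varphi(x)^2+3\varphi(y)^2.
\]
By (i) and \eqref{eq:Gchart}, these two kinds of edges contribute at most $\bar\sigma G(u)+C\veps+o(1)$.

On every other edge $|\nabla\tilde u|\le C\ell_e$. By (iii) and \eqref{eq:long} there are at most $C\veps t$ such edges. By \eqref{eq:UI} they contribute at most $C(\Lambda^2\veps+1/\Lambda)$. Taking $\Lambda=\veps^{-1/3}$ gives
\begin{equation}\label{eq:upper}
h^{d-2}\sum_{\cE_t}|\nabla\tilde u|^2\le\bar\sigma G(u)+C\veps^{1/3}+o(1),
\end{equation}
uniformly in $t\in\cT$. For $d\ge3$ we take $t=n$, and the proof is complete.

For $d=2$ we have $\tilde u=u$. Sum \eqref{eq:upper} over the at most $\log_4n+1$ times in $\cT$. This accounts for all edges born after $n^\gamma$. By \eqref{eq:long}, the $j$-th largest $\ell_e$ is at most $Cj^{-1/d}$. So in every dimension
\begin{equation}\label{eq:early}
\limsup_{n\to\infty}\ \frac1{\kappa_n}\sum_{s_e\le n^\gamma}\ell_e^2\le C\gamma.
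\end{equation}
Thus $\limsup G_n(u)\le\sigma G(u)+C\veps^{1/3}+C\gamma$, where $\veps$ and $\gamma$ are arbitrary.
\end{proof}

It follows that $\sigma>0$. This is clear for $d=2$. If $d\ge3$ and $\sigma=0$, every Lipschitz $u$ would be a $TL^2$ limit of functions with $G_n(u_n)\to0$. By Proposition \ref{prop:interp}(a) and \eqref{eq:weak}, every such $u$ would be constant in each chart, which is false.

\subsection{The liminf inequality}
Let $u_n\to u$ in $TL^2$. Passing to a subsequence, we may assume that $G_n(u_n)$ is bounded. Fix a chart and $q\in(1,2)$. Put $f=u\circ\Phi$, and take $T,v_n,w_n$ from Proposition \ref{prop:interp}. By \eqref{eq:weak}, $f\in W^{1,q}$. In view of \eqref{eq:Gchart}, Theorem \ref{thm:gamma}(2) will follow from
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}\frac{E(u_n;O,(0,n])}{\kappa_n}\ge\sigma\int_O\ba\nabla f\cdot\nabla f.
\end{equation}

Fix $\veps$, and take $\delta,R_\veps$ from Lemma \ref{lem:regular}. Let $r$ be the side of the cubes of size $R$ at time $t$, and let $g_r$ be the gradient of $A_rw_n$ on these cubes. We say that $u_n$ is \emph{flat at $(t,R)$} if
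\[
|u_n-A_rw_n|\le\delta\bar r
\]
at all but $\veps\delta t$ of those vertices of $V_t$ in the chart at which $|g_r|\le1/\veps$.

\begin{lemma}\label{lem:flat}
Suppose $u_n$ is flat at $(t_n,R_n)$, where $t_n\in\cT$ and the sizes $R_n\ge R_\veps$ are bounded. Then, for every bounded measurable vector field $\psi$,
\[
\liminf_{n\to\infty}\ h_{t_n}^{d-2}\sum_{e\in\cE_{t_n},\,e\subset O}|\nabla u_n|^2\ge\bar\sigma\int_O(2\ba\psi\cdot\nabla f-\ba\psi\cdot\psi)-C_\psi\veps^{1-1/q}.
\]
\end{lemma}
\begin{proof}
The cubes with $|g_r|>1/\veps$ have total measure at most $C\veps$. Among the others, those containing more than $\delta t|Q|$ exceptional vertices have total measure at most $\veps$. So (ii) applies, with $\xi=g_r$, on cubes covering a set $O'\subset O$ with $|O\setminus O'|\le C\veps$. The energy in question is therefore at least
\[
\bar\sigma\int_{O'}\ba g_r\cdot g_r-\veps\ge\bar\sigma\int_{O'}(2\ba\psi\cdot g_r-\ba\psi\cdot\psi)-\veps.
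\]
Replacing $O'$ by $O$ costs at most $C_\psi\veps^{1-1/q}$, because $g_r$ is bounded in $L^q$. Finally $g_r\rightharpoonup\nabla f$, by \eqref{eq:weak} and since $r\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for $d\ge3$]
Take $t=n$. Given $\theta>0$ and a large size $R'$, Lemma \ref{lem:affine} provides bounded sizes $R_n\ge R'$ with $\|w_n-A_rw_n\|_q\le\theta r$. The function $v_n-A_rw_n$ is affine on each base cube, so its supremum there is comparable to its mean absolute value. By \eqref{eq:count} and Proposition \ref{prop:interp}(a),
\[
\frac1n\sum_x|v_n(x)-A_rw_n(x)|\le C(\theta r+h).
\]
Apply Proposition \ref{prop:interp}(c) with a size $R''$. The number of vertices at which $|u_n-A_rw_n|>\delta r$ is at most
\[
Cn\Big(\frac1{R''}+\frac\theta\delta+\frac{C_{R''}}{\delta R'}\Big).
\]
This is at most $\veps\delta n$ if we take $R''$ large, $\theta$ small, and then $R'\ge R_\veps$ large. So $u_n$ is flat at $(n,R_n)$. Apply Lemma \ref{lem:flat}, let $\veps\to0$, and take the supremum over $\psi$.
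\end{proof}

\subsection{The liminf inequality in dimension two}
For $d=2$, flatness requires accuracy $\delta h$, which is smaller than a typical edge of $\cE_t$. We obtain it from edges born much later than $t$.

Let $y$ be a vertex in the chart, born by time $4^j$. Let $Q_j(y)$ be the dyadic cube of side $2^{-j}$ containing $y$. Let $B=B(y,C2^{-j})$, with $C$ fixed so that $Q_j(y)^*\subset B$. Put $t_l=R_2^2\,4^j5^l$ for $l\ge0$, where $R_2$ is a large constant. We say that $y$ is \emph{anchored at $j$} if the following hold.
\begin{itemize}
\item[(A1)] $V_{4^j}\cap B=\{y\}$ and $|V_{t_0}\cap B|\le R_2^3$.
\item[(A2)] The concentric ball with three times the radius contains no vertex of $V_{t_0}\setminus B$.
\item[(A3)] For each $l$ with $t_l\le n$, all dyadic subcubes of $Q_j(y)$ of side $2^{-j-l}$ are good at time $t_l$.
\end{itemize}
Write $[v]_j(y)$ for the mean of a function $v$ over $Q_j(y)$.

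\begin{lemma}\label{lem:anchor}
With $j$ ranging over $n^\gamma\le4^j\le n^{1-2\gamma}$,
\[
\sum_j\ \sum_{y\text{ anchored at }j}|u_n(y)-[v_n]_j(y)|^2\le CE(u_n).
\]
\end{lemma}
\begin{proof}
Let $y$ be anchored at $j$, and let $l_*$ be the last index with $t_{l_*}\le T$. For $l\le l_*$, choose a vertex in the time-$t_l$ core of each of the $4^l$ cubes in (A3). Let $\mu_l$ be the average of $u_n$ over these vertices. Put $E_l=E(u_n;B,(4^j,t_{l+1}])$.

By (A1), (A2) and Lemma \ref{lem:gap}, $|u_n(y)-\mu_0|^2\le CE_0$. The cubes with index $l$ have size $R\asymp R_2(5/4)^{l/2}$, and their cores meet those of their children. Proposition \ref{prop:core}(b), Jensen's inequality and bounded overlap give
\[
|\mu_l-\mu_{l+1}|^2\le CR^\eta4^{-l}E_l\le C3^{-l}E_l.
\]
Since $T/4^j\ge n^\gamma$, the cubes with index $l_*$ have size at least a positive power of $n$. So they and their ancestors are good at time $T$. As $T<5t_{l_*}$, their cores at the two times intersect. By \eqref{eq:chain}, $|\mu_{l_*}-[v_n]_j(y)|^2\le C3^{-l_*}E_{l_*}$. The Cauchy--Schwarz inequality now yields
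\[
|u_n(y)-[v_n]_j(y)|^2\le C\sum_{l\ge0}2^{-l}E_l.
\]
For fixed $j$, the balls $B$ of different anchored vertices are disjoint, by (A1) and (A2). For fixed $l$, a birth time belongs to $(4^j,t_{l+1}]$ for at most $C(l+1)$ values of $j$. Summing proves the lemma.
\end{proof}

A vertex born in $(4^{i-1},4^i]$ has \emph{generation $i$}. Given a constant $p_0>0$ and an integer $J$, call such a vertex \emph{tame} if it is anchored at $p_0J/2$ or more of the indices $j\in(i+J,i+2J]$.

\begin{lemma}\label{lem:tame}
The constants $R_2$ and $p_0$ can be chosen so that, for every $\theta>0$ and every large fixed $J$, the following event is overwhelming. For all $i$ with $n^\gamma\le4^i\le n^{1-3\gamma}$, at most $\theta4^i$ vertices of generation $i$ in the chart are not tame.
\end{lemma}
\begin{proof}
Add a deterministic vertex $y$ of generation $i$. For $j>i$, let $H_j$ be the event that it is anchored at $j$. The first condition of (A1) has probability at least a constant independent of $R_2$. The second fails with probability $O(1/R_2)$. By Proposition \ref{prop:core}, (A3) fails with probability at most
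\[
\sum_{l\ge0}4^l\exp\big(-c\log^2(R_2(5/4)^{l/2})\big),
\]
which tends to zero as $R_2\to\infty$. Fix $R_2$ so large that (A1) and (A3) hold together with probability bounded below. They depend only on the process in $B$, so they are independent of (A2). Hence $\mathbb P(H_j)\ge p_0>0$, uniformly in $y$ and $j$.

The covariance of $H_j$ and $H_{j'}$ tends to zero uniformly as $j'-j\to\infty$. To see this, impose (A3) in $H_j$ only for $l\le l_0$. This changes $H_j$ on an event whose probability tends to zero as $l_0\to\infty$. The modified event depends only on births before time $C(l_0)4^j$. Deleting these births, other than that of $y$, changes $H_{j'}$ with probability at most $C(l_0)4^{j-j'}$. The two modified events are independent.

By Chebyshev's inequality, $y$ is tame with probability tending to one as $J\to\infty$, uniformly. By the Mecke formula, the expected number of vertices of generation $i$ which are not tame is at most $\theta4^i/2$ for large $J$. Tameness depends only on the process within distance $C2^{-i}$. So \eqref{eq:conc} applies to the counts in the cubes of side $2^{-i}$.
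\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for $d=2$]
Fix $R=R_\veps$, and let $\mathcal I$ be the set of $i$ with $n^{2\gamma}\le4^i\le n^{1-3\gamma}$. We show that $u_n$ is flat at $(4^i,R)$ for all but $2\veps\log n$ indices $i\in\mathcal I$. We will choose an integer $J_0$, then $J$, and then $\theta$.

For each tame $y$, let $j(y)$ minimize $\Delta(y)=|u_n(y)-[v_n]_j(y)|$ among the anchoring indices in the definition of tameness. By Lemma \ref{lem:anchor}, the sum of $\Delta(y)^2$ over the tame vertices of the generations in Lemma \ref{lem:tame} is at most $CJ^{-1}\log n$.

Let $Y_i$ be the set of tame vertices with generation in $(i-J_0,i]$. If $J_0$ and $J$ are large, Lemma \ref{lem:tame} shows that $Y_i$ contains all but $\veps\delta4^i/3$ of the vertices of $V_{4^i}$ in the chart. Each vertex belongs to at most $J_0$ of the sets $Y_i$. So for all but $\veps\log n$ indices $i\in\mathcal I$,
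\[
\sum_{y\in Y_i}\Delta(y)^2\le\frac{CJ_0}{\veps J}.
\]
For these $i$, and for large $J$, we have $\Delta(y)\le\delta2^{-i}/3$ at all but $\veps\delta4^i/3$ vertices of $Y_i$.

Let $r=R2^{-i}$ and $A=A_rw_n$. If $y\in Y_i$ and $|g_r(y)|\le1/\veps$, then for large $J$
\[
|[A]_{j(y)}(y)-A(y)|\le C\veps^{-1}2^{J_0-J-i}\le\delta2^{-i}/3.
\]

Finally, $h_T=o(2^{-i})$ uniformly on $\mathcal I$. By Lemma \ref{lem:affine} and Proposition \ref{prop:interp}(a), we have $\|v_n-A\|_1\le\theta r$ for all but boundedly many $i\in\mathcal I$. Different vertices anchored at $j$ have different cubes $Q_j(y)$. Hence
\[
\sum_{y\in Y_i}|[v_n-A]_{j(y)}(y)|\le\sum_{j\le i+2J}4^j\|v_n-A\|_1\le C4^{i+2J}\theta R2^{-i}.
\]
For small $\theta$, at most $\veps\delta4^i/3$ terms on the left exceed $\delta2^{-i}/3$. The three estimates together give the claimed flatness.

The edge sets $\cE_{4^i}$ are disjoint, and $u_n$ is flat for at least $(1-5\gamma-C\veps)\log_4n$ indices. Apply Lemma \ref{lem:flat} to the flat index with the least energy in $O$. Since $\bar\sigma=\sigma\log4$, the left side of \eqref{eq:goal} is at least
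\[
(1-5\gamma-C\veps)\Big(\sigma\int_O(2\ba\psi\cdot\nabla f-\ba\psi\cdot\psi)-C_{\psi,\gamma}\veps^{1-1/q}\Big).
\]
Let $\veps\to0$, then $\gamma\to0$, and take the supremum over $\psi$. This completes the proof of Theorem \ref{thm:gamma}.
\end{proof}

\section{Convergence of the spectra and of the clusters}\label{sec:spec}

The passage from Theorem \ref{thm:gamma} to Theorem \ref{thm:main} follows the scheme of \cite[Section 3]{GTS}. The normalized case needs an extra observation, because here the individual degrees do not converge.

\subsection{Eigenvalues and eigenvectors}
Let $\langle\cdot,\cdot\rangle_n$ be either the inner product of $L^2(\nu_n)$ or
\[
\langle u,w\rangle_n=\frac1{\beta n}\sum_i\cD_{ii}\,u(x_i)w(x_i).
\]
In both cases $\langle u,u\rangle_n\ge c\|u\|^2_{L^2(\nu_n)}$. We claim that
\begin{equation}\label{eq:inner}
\langle u_n,w_n\rangle_n\to\langle u,w\rangle_{L^2(\nu)}
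\end{equation}
whenever $u_n\to u$ and $w_n\to w$ in $TL^2$ with bounded energies $G_n$.

Only the second inner product needs an argument, and by polarization we may take $w_n=u_n$. Let $b_i\le k$ be the number of edges born with $x_i$. By Lemma \ref{lem:regular}, property (iii) and \eqref{eq:long}, $\frac1n\sum b_i\delta_{x_i}\rightharpoonup\frac\beta2\nu$. So \eqref{eq:TL} gives
\[
\frac1n\sum_ib_i\,u_n(x_i)^2\to\frac\beta2\|u\|^2_{L^2(\nu)}.
\]
This is the sum over the younger endpoints of the edges. The sum over the older endpoints has the same limit, by Minkowski's inequality and because $E(u_n)/n\to0$. Adding the two proves \eqref{eq:inner}.

Let $u_n\to u$ with bounded energy, and let $w_n\to w\in H^1(M)$ be given by Theorem \ref{thm:gamma}(3). Apply the liminf inequality to $w_n+su_n$ and let $s\to0$ from either side. For the associated bilinear forms we get
\begin{equation}\label{eq:bilinear}
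G_n(u_n,w_n)\to\sigma G(u,w).
\end{equation}

Let $\mu_j^n$ be the eigenvalues of $G_n$ relative to $\langle\cdot,\cdot\rangle_n$. They equal $n\lambda_j^{(n)}/\kappa_n$ in the first case and $\beta n\tau_j^{(n)}/\kappa_n$ in the second. Apply Theorem \ref{thm:gamma}(3) to the first $j$ eigenfunctions of $\mathcal L$, and use the resulting functions in the min-max principle. By \eqref{eq:inner} and \eqref{eq:bilinear}, $\limsup\mu_j^n\le\sigma\lambda_j$.

Orthonormal eigenvectors $u_1^n,\dots,u_j^n$ thus have bounded energy. By compactness, every subsequence has a further one along which $u_i^n\to u_i$ in $TL^2$ and $\mu_i^n\to\mu_i$ for $i\le j$. The $u_i$ are orthonormal by \eqref{eq:inner}. Passing to the limit in $G_n(u_i^n,w_n)=\mu_i^n\langle u_i^n,w_n\rangle_n$ shows that $\sigma\mathcal Lu_i=\mu_iu_i$. So $\mathcal L$ has $j$ orthonormal eigenfunctions with eigenvalues at most $\mu_j/\sigma$, which gives $\mu_j\ge\sigma\lambda_j$. This proves statements (1) and (2) of Theorem \ref{thm:main}.

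\subsection{Consistency of spectral clustering}
We use the stability of $m$-means proved in \cite[Theorem 1.8 and Section 2.3]{GTS}. Suppose that probability measures on $\R^m$ converge in the quadratic Wasserstein distance to a measure $\mu$ whose support has at least $m$ points. Then their optimal centers are precompact, and every limit point is optimal for $\mu$. Moreover, $\mu$ gives no mass to the common boundaries of the Voronoi cells of its optimal centers.

Along a subsequence, the embeddings $(u_1^n,\dots,u_m^n)$ converge in $TL^2$ to $(u_1,\dots,u_m)$. Their laws therefore converge in the Wasserstein distance. The $u_i$ are linearly independent, so the support of the limit spans $\R^m$ and has at least $m$ points. Pass to a further subsequence along which the centers converge. Under the $TL^2$ couplings the embedded points converge in probability, and the limiting point almost surely has a unique nearest center. Hence the cluster labels agree with probability tending to one. This gives statement (3) for $\mathcal L_n$ and $\mathcal N_n^{rw}$.

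The eigenvectors of $\mathcal N_n^{sym}$ are $\cD^{1/2}u_i^n$, where $u_i^n$ are those of $\mathcal N_n^{rw}$. Projection to the sphere removes the factor $\cD^{1/2}$. The coordinate $u_1^n$ is a constant whose absolute value tends to $1$, so the projection is uniformly Lipschitz on the embedded points. The projected embeddings thus converge in $TL^2$, and the support of the limit still spans $\R^m$. The preceding argument applies and completes the proof of Theorem \ref{thm:main}. \qed

\subsection{The case of one neighbor}
\begin{proof}[Proof of Proposition \ref{prop:one}]
The bounds \eqref{eq:long}, \eqref{eq:depth} and \eqref{eq:early} also hold for $k=1$. It is overwhelming that every point of $M$ is within $n^{-\gamma/(2d)}$ of $V_{n^\gamma}$. Let $\pi(x)$ be the first vertex of $V_{n^\gamma}$ on the chain of parents starting at $x$. By \eqref{eq:depth}, $|\pi(x)-x|\to0$ uniformly.

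For Lipschitz $u$, it follows that $u\circ\pi\to u$ in $TL^2$. The function $u\circ\pi$ is constant across every edge born after $n^\gamma$. So \eqref{eq:early} gives $\limsup G_n(u\circ\pi)\le C\gamma\operatorname{Lip}(u)^2$. Apply this on a fixed $j$-dimensional space of Lipschitz functions. The min-max principle gives $\limsup n\lambda_j^{(n)}/\kappa_n\le C_j\gamma$, and $\gamma$ is arbitrary.
\end{proof}

\end{document}
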